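\documentclass[twoside,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\titleformat{\section}[block]{\Large\centering\scshape}{\arabic{section}}{0.5em}{}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\angt}{\langle t\rangle}
\newcommand{\angs}{\langle s\rangle}
\newcommand{\angr}{\langle r\rangle}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{\normalsize\bf A FIXED POINT PROOF OF THE PAN--XU GLOBAL EXISTENCE THEOREM
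IN THE 3D AXIALLY SYMMETRIC PRANDTL PROBLEM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Pan and Xu \cite{PX} on global,
tangentially analytic solutions of the equation for the good unknown of the
axially symmetric Prandtl system. A change of variables maps the time axis to
the unit interval and turns the nonlinearity into one bilinear map. The solution
is then obtained by a single contraction, with an explicit radius of analyticity.
The proof gives the estimate of \cite{PX} in the same norms. It also gives the
decay rate $t^{-7/4}$ in place of $t^{-5/4+\delta}$, and a smallness threshold
independent of $\delta$. Separately, we show that a solution of the equation for
the good unknown does not always yield a solution of the Prandtl system.
\end{abstract}

\section{Introduction}

This paper concerns the long time theory of the three dimensional Prandtl
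equations with vanishing outer flow,
\begin{equation}\label{prandtl}
\left\{
\begin{aligned}
&\p_t\boldsymbol v+(\boldsymbol v\cdot\nabla_h+w\p_z)\boldsymbol v=\p_z^2\boldsymbol v,
\qquad \nabla_h\cdot\boldsymbol v+\p_zw=0,\\
&(\boldsymbol v,w)|_{z=0}=0,\qquad \lim_{z\to+\infty}\boldsymbol v=0.
\end{aligned}
\right.
\end{equation}
Here $t>0$, $(x,y,z)\in\R^3_+=\R^2\times(0,\infty)$, $\nabla_h=(\p_x,\p_y)$, and
$\boldsymbol v$ is the tangential velocity. Recovering $w$ from $\boldsymbol v$
costs a tangential derivative, which the diffusion does not give back.

In Sobolev spaces, the two dimensional Prandtl problem is locally well posed for
monotone data \cite{OS,AWXY,MW}. Without monotonicity, solutions may blow up
\cite{EE}, and the linearized problem may be ill posed \cite{GVD}.

In analytic spaces no structural assumption is needed. Local existence is due to
Sammartino and Caflisch \cite{SC}. Tangential analyticity suffices \cite{LCS,KV},
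and so does Gevrey regularity of order two \cite{DGV,LMY}.

For small analytic data, Zhang and Zhang \cite{ZZ} obtained a polynomial lifespan,
and Ignatova and Vicol \cite{IV} an almost global one. Paicu and Zhang \cite{PZ}
approached global existence in two dimensions through a good unknown that combines
the velocity with its primitive in $z$; see \cite{WWZ} for Gevrey data. Pan and Xu
\cite{PX} carried this unknown over to axially symmetric flows, and their main
result, \cite[Theorem 2.3]{PX}, solves its equation globally in time. Their proof
estimates seven nonlinear terms by means of twelve auxiliary bounds. It determines
the radius of analyticity from a nonlinear differential equation, and it ends with
a continuity argument based on the local theory of \cite{KV}.

Our purpose is to prove that theorem directly. There are three simplifications.
First, in the variables $p=t/(1+t)$ and $\eta=z/\sqrt{1+t}$, the global problem is
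a Cauchy--Kowalewski problem on $0\le p<1$. Second, the seven terms add up to one
expression, which is controlled in $\eta$ by one integration by parts identity.
Third, we prescribe the radius to be $\tau_0\exp(-p^{1/4}/2)$. A normal derivative
then costs $p^{-1/2}$ and a tangential derivative costs $p^{-1/4}$. The product
$p^{-3/4}$ is the rate at which the radius decreases, so Picard iteration
converges on the whole interval. No local existence theorem, approximation scheme
or continuity argument is needed for the construction.

Several of the tools are borrowed. The unknown and the norms are those of
\cite{PX}, which builds on \cite{KV,IV,PZ}. The variable $\eta$ is used for the
Prandtl equations in \cite{IV}, and the spectral treatment of the heat equation in
this variable is classical \cite{EK}. The map $t\mapsto p$ is the time change of
the Appell transformation. Iteration with a shrinking radius goes back to the
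abstract Cauchy--Kowalewski theorem \cite{Nir,Nis}, which is used in
\cite{SC,LCS}, and a prescribed radius also appears in \cite{PX2}. Taking the
supremum in time before summing is the device of Chemin and Lerner \cite{CL}.

The theorem concerns the equation for the good unknown. A remark following it in
\cite{PX} transfers the conclusion to \eqref{prandtl}. We do not claim this
transfer, and we show in Section \ref{sec:back} that it fails for some arbitrarily
small data.

\section{Reformulation of the problem and the main theorem}

\subsection{Reformulation of the equations}

Let $r=(x^2+y^2)^{1/2}$ and $\Lambda=r\p_r=x\p_x+y\p_y$. An axially symmetric flow
without swirl has the form $\boldsymbol v=(x,y)\,u(t,r,z)$, $w=w(t,r,z)$. The
functions $u,w$ are called $u^r,u^z$ in \cite{PX}. System \eqref{prandtl} becomes
\begin{equation}\label{axi}
\left\{
\begin{aligned}
&\p_tu-\p_z^2u+N=0,\qquad N:=u\Lambda u+w\p_zu+u^2,\\
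&(\Lambda+2)u+\p_zw=0,\qquad (u,w)|_{z=0}=0,\qquad \lim_{z\to+\infty}u=0.
\end{aligned}
\right.
\end{equation}

\subsection{The good unknown}

Write $\angt=1+t$. The good unknown is $g=\p_z\phi+\frac{z}{2\angt}\phi$, where
$\p_z\phi=u$. The problem studied in \cite{PX} is
\begin{equation}\label{geq}
\left\{
\begin{aligned}
&\p_tg-\p_z^2g+\frac{g}{\angt}+(u\Lambda+w\p_z)g+u^2
-\frac{w\,\p_z(z\phi)}{2\angt}+\frac{z\,u\phi}{\angt}\\
&\hspace{3cm}+\frac{z}{2\angt}\int_z^\infty u^2\,d\bar z
-\frac z{\angt}\int_z^\infty w\,\p_zu\,d\bar z=0,\\
&g|_{z=0}=0,\qquad \lim_{z\to+\infty}g=0,\qquad g|_{t=0}=g_0.
\end{aligned}
\right.
\end{equation}
As in \cite[Section 2.2 and the proof of Lemma 3.3]{PX}, the functions $\phi,u,w$
are recovered from $g$ by
\begin{equation}\label{closure}
\phi=e^{-\frac{z^2}{4\angt}}\int_0^ze^{\frac{\bar z^2}{4\angt}}g\,d\bar z,
\qquad u=\p_z\phi,\qquad w=-(\Lambda+2)\phi.
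\end{equation}
These relations, with one integration by parts in the second line, give
\begin{align*}
(u\Lambda+w\p_z)g+u^2&=N+\frac{w\,\p_z(z\phi)-zu(w+2\phi)}{2\angt},\\
\int_z^\infty N\,d\bar z&=\int_z^\infty(w\p_zu-u\p_zw-u^2)\,d\bar z
=uw+\int_z^\infty(2w\p_zu-u^2)\,d\bar z.
\end{align*}
Hence the equation in \eqref{geq} is the same as
\begin{equation}\label{gshort}
\p_tg-\p_z^2g+\frac g{\angt}+N-\frac z{2\angt}\int_z^\infty N\,d\bar z=0.
\end{equation}

\subsection{Functional spaces and the main result}

Put $\theta=e^{z^2/(8\angt)}$, $\angr=(1+r^2)^{1/2}$, $M_n=(n+1)^4/n!$ and
$\p_h^\alpha=\p_x^{\alpha_1}\p_y^{\alpha_2}$. The norms of \cite{PX} are
\begin{gather*}
\|g\|_{\cX_\tau}=\sum_{n\ge0}\tau^nM_n\sum_{|\alpha|=n}
\|\theta\angr^n\p_h^\alpha g\|_{L^2(\R^3_+)},\qquad
\|g\|_{\cD_\tau}=\|\p_zg\|_{\cX_\tau},\\
\|g\|_{\cY_\tau}=\sum_{n\ge1}n\tau^{n-1}M_n\sum_{|\alpha|=n}
\|\theta\angr^n\p_h^\alpha g\|_{L^2(\R^3_+)}.
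\end{gather*}

\begin{definition}\label{def}
A \emph{solution} on $[0,T]$ is a function $g$ with
$\theta\p_h^\alpha g\in L^\infty(0,T;L^2)$ and
$\theta\p_h^\alpha\p_zg\in L^2(0,T;L^2)$ for $|\alpha|\le3$, which vanishes at
$z=0$ and satisfies \eqref{geq}--\eqref{closure} weakly. A \emph{global solution}
is a solution on every such interval.
\end{definition}

\begin{theorem}\label{main}
Let $\tau_0>0$ and $C_0>0$, and set
\begin{equation}\label{radius}
\tau(t)=\tau_0\exp\Big(-\frac12\Big(\frac t{1+t}\Big)^{1/4}\Big)
\in\Big(\frac{\tau_0}2,\tau_0\Big].
\end{equation}
There is $\e_0=\e_0(\tau_0,C_0)>0$ such that, if $g_0=g_0(r,z)$ satisfies
$\|g_0\|_{\cX_{\tau_0}}\le\e_0$, then \eqref{geq}--\eqref{closure} has a global
solution $g(t,r,z)$. For all $0<\delta\le\frac14$ and $t>0$,
\begin{equation}\label{est}
\begin{aligned}
&\angt^{\frac54-\delta}\|g(t)\|_{\cX_{\tau(t)}}
+\frac18\int_0^t\Big(\angs^{\frac14-\delta}\|g(s)\|_{\cX_{\tau(s)}}
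+\angs^{\frac34-\delta}\|g(s)\|_{\cD_{\tau(s)}}\Big)ds\\
&\quad+C_0\int_0^t\frac{\angs^{\frac54-\delta}}{\tau(s)^2}
\Big(\|g(s)\|_{\cX_{\tau(s)}}+\angs^{\frac14}\|g(s)\|_{\cD_{\tau(s)}}\Big)
\|g(s)\|_{\cY_{\tau(s)}}\,ds\le\|g_0\|_{\cX_{\tau_0}},
\end{aligned}
\end{equation}
and, with $C$ depending only on $\tau_0$,
\begin{equation}\label{decay}
\|g(t)\|_{\cX_{\tau(t)}}\le C\angt^{-7/4}\|g_0\|_{\cX_{\tau_0}}.
\end{equation}
On each $[0,T]$, $g$ is the only solution with
$\|g\|_{\cX_{\tau_0/2}}\in L^\infty(0,T)$ and $\|g\|_{\cD_{\tau_0/2}}\in L^1(0,T)$.
\end{theorem}

\begin{remark}
Theorem 2.3 of \cite{PX} asserts global existence and \eqref{est} with $\delta/12$
in place of $1/8$, for one constant $C_0$, for some radius $\tau(t)\ge\tau_0/2$,
and with $\e_0$ depending on $\delta$. It is therefore contained in
Theorem \ref{main}.
\end{remark}

Below, $C$ denotes constants that depend at most on $\tau_0$, and
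$\e=\|g_0\|_{\cX_{\tau_0}}$.

\section{Linear estimates and proof of the main theorem}

\subsection{Passage to the unit time interval}

Set
\[
p=\frac t{\angt}\in[0,1),\qquad \eta=\frac z{\angt^{1/2}},\qquad
g(t,x,y,z)=\angt^{-2}G(p,x,y,\eta),
\]
so that $\angt=(1-p)^{-1}$ and $dt=\angt^2dp$. A prime denotes $\p_\eta$. Define
\[
Lf=-f''-\frac\eta2f',\qquad
Pf=e^{-\eta^2/4}\int_0^\eta e^{\xi^2/4}f\,d\xi,\qquad
Qf=f-\frac\eta2\int_\eta^\infty f\,d\xi.
\]
Then $\phi=\angt^{-3/2}PG$. Multiplying \eqref{gshort} by $\angt^4$ gives
\begin{equation}\label{Geq}
\p_pG+\frac{L-1}{1-p}\,G=-B(G,G),\qquad G|_{\eta=0}=0,\qquad G|_{p=0}=g_0,
\end{equation}
where
\begin{equation}\label{B}
B(f,h)=Q\big[(Pf)'\,(P(\Lambda+1)h)'-(Pf)''\,P(\Lambda+2)h\big].
\end{equation}

Let
\[
H=L^2(\R_+;e^{\eta^2/4}d\eta),\qquad V=\{f\in H:\ f'\in H,\ f(0)=0\},\qquad
K=L^2(\R^2;H).
\]
For a radius $\rho>0$ and a function $f(x,y,\eta)$, put
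\[
X_n(f)=\rho^nM_n\sum_{|\alpha|=n}\|\angr^n\p_h^\alpha f\|_K,\qquad
D_n(f)=X_n(f'),\qquad Y_n(f)=\frac n\rho X_n(f).
\]
Let $X,D,Y$ be the corresponding sums over $n\ge0$. Since $\theta^2=e^{\eta^2/4}$,
\begin{equation}\label{dict}
\|g\|_{\cX_\rho}=\angt^{-7/4}X(G),\qquad
\|g\|_{\cD_\rho}=\angt^{-9/4}D(G),\qquad
\|g\|_{\cY_\rho}=\angt^{-7/4}Y(G).
\end{equation}
Unless another radius is named, at time $p$ we use the radius \eqref{radius},
that is,
\[
\rho=\tau(p)=\tau_0e^{-p^{1/4}/2},\qquad -\dot\tau=\tfrac18\,p^{-3/4}\tau.
\]
Here and below a dot denotes $d/dp$.

\subsection{Estimates for the linear equation}

With the Dirichlet condition, $L$ is the self-adjoint operator on $H$ associated
with the form $\|f'\|_H^2$ on $V$. Multiplication by $e^{\eta^2/8}$ conjugates it
to the harmonic oscillator $-\p_\eta^2+\frac{\eta^2}{16}+\frac14$ on $L^2(\R_+)$.
On the whole line this oscillator has eigenvalues $(k+1)/2$, $k\ge0$, and the
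Dirichlet condition selects the odd $k$. So $H$ has an orthonormal basis of
eigenfunctions of $L$, with eigenvalues $1,2,3,\dots$. In particular,
\begin{equation}\label{poincare}
\|f\|_H\le\|f'\|_H\quad\text{for }f\in V.
\end{equation}
We give $V$ the norm $\|f'\|_H$. By \eqref{poincare}, $X_n\le D_n$ for
$V$-valued functions.

For $0\le q<p<1$, let $S(p,q)=\sigma^{L-1}$ with $\sigma=\frac{1-p}{1-q}$. Every
integer $m\ge1$ satisfies
\[
m\sigma^{2(m-1)}\le1+\sigma+\dots+\sigma^{m-1}\le(1-\sigma)^{-1}\le(p-q)^{-1}.
\]
Therefore
\begin{equation}\label{smooth}
\|S(p,q)f\|_H\le\|f\|_H,\qquad \|(S(p,q)f)'\|_H\le(p-q)^{-1/2}\|f\|_H.
\end{equation}

Let $T<1$, $v_0\in K$ and $F\in L^1(0,T;K)$. We use the following standard facts,
which are obtained by expanding in eigenfunctions. The problem
$\p_pv+\frac{L-1}{1-p}v=F$, $v(0)=v_0$, has exactly one weak solution in
$L^1(0,T;L^2(\R^2;V))$, namely
\begin{equation}\label{duhamel}
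v(p)=S(p,0)v_0+\int_0^pS(p,q)F(q)\,dq.
\end{equation}
It satisfies $v\in C([0,T];K)$ and $v'\in L^2(0,T;K)$, and $\|v\|_K^2$ is
absolutely continuous with
\begin{equation}\label{identity}
\frac12\frac d{dp}\|v\|_K^2+\frac{\|v'\|_K^2-\|v\|_K^2}{1-p}=(F,v)_K.
\end{equation}
The operators $\angr^n\p_h^\alpha$ commute with $S(p,q)$. So these facts also apply
to $\angr^n\p_h^\alpha v$, $n=|\alpha|$, when the corresponding derivatives of
$v_0$ and $F$ lie in $K$ and $L^1(0,T;K)$. We assume this in the next lemma.

\begin{lemma}\label{lem:energy}
Let $v$ be given by \eqref{duhamel}, and let the radius $\rho(p)>0$ be
nonincreasing and absolutely continuous on a subinterval of $[0,T]$. Then $X_n(v)$
is absolutely continuous there, and
\begin{equation}\label{energy}
\frac d{dp}X_n(v)+\frac{D_n(v)-X_n(v)}{1-p}+|\dot\rho|\,Y_n(v)\le X_n(F).
\end{equation}
\end{lemma}

\begin{proof}
Divide \eqref{identity} by $(\|v\|_K^2+\nu)^{1/2}$, integrate, and let
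$\nu\downarrow0$. By \eqref{poincare},
\[
\|v'\|_K^2-\|v\|_K^2\ge\|v\|_K\big(\|v'\|_K-\|v\|_K\big)\ge0.
\]
So monotone and dominated convergence show that $\|v\|_K$ is absolutely continuous,
with
\[
\frac d{dp}\|v\|_K+\frac{\|v'\|_K-\|v\|_K}{1-p}\le\|F\|_K.
\]
Apply this to $\angr^n\p_h^\alpha v$, multiply by $\rho^nM_n$, and sum over
$|\alpha|=n$.
\end{proof}

Let $\cE$ be the Banach space of measurable maps $G:(0,1)\to L^2(\R^2;V)$, radial
in $(x,y)$, for which
\[
\|G\|_\cE=\sum_{n\ge0}\ \sup_{0<p<1}
\Big[(1+np^{1/4})X_n(G(p))+p^{1/2}D_n(G(p))\Big]<\infty.
\]
The suprema are essential suprema. For source terms we use the norm
\[
[F]=\sum_{n\ge0}\ \sup_{0<p<1}p^{3/4}X_n(F(p)).
\]

\begin{lemma}\label{lem:linear}
The function \eqref{duhamel} satisfies
$\|v\|_\cE\le C\big(\|v_0\|_{\cX_{\tau_0}}+[F]\big)$.
\end{lemma}

\begin{proof}
Let $a_n$ be $X_n(v_0)$ at radius $\tau_0$, and let
$f_n=\sup_pp^{3/4}X_n(F(p))$. By \eqref{smooth},
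\begin{align*}
X_n(v(p))&\le a_ne^{-np^{1/4}/2}
+f_n\int_0^p\Big(\frac{\tau(p)}{\tau(q)}\Big)^nq^{-3/4}\,dq,\\
D_n(v(p))&\le a_np^{-1/2}+f_n\int_0^p(p-q)^{-1/2}q^{-3/4}\,dq
=a_np^{-1/2}+Cf_np^{-1/4}.
\end{align*}
The integral in the first line is at most $4$. It is also at most $8/n$, because
$nq^{-3/4}\tau(q)^{-n}=8\frac d{dq}\tau(q)^{-n}$. Since $(1+s)e^{-s/2}\le2$ for
$s\ge0$, the $n$th term of $\|v\|_\cE$ is at most $C(a_n+f_n)$.
\end{proof}

\subsection{Proof of the main theorem}

We need one estimate for the nonlinear term. It is proved in
Section \ref{sec:nonlinear}.

\begin{proposition}\label{prop}
For $\tau_0/8\le\rho\le\tau_0$, $V$-valued $f$, $H$-valued $h$ and $n\ge0$,
\begin{equation}\label{bil}
X_n(B(f,h))\le C\sum_{n\le j+k\le n+3}D_j(f)\,(k+1)X_k(h).
\end{equation}
\end{proposition}

Summing \eqref{bil} over $n$ gives the first inequality below. For the second,
multiply \eqref{bil} by $p^{3/4}$, use $p^{1/4}(k+1)\le1+kp^{1/4}$, take the
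supremum in $p$, and then sum:
\begin{equation}\label{bil2}
X(B(f,h))\le C\,D(f)\big(X(h)+Y(h)\big),\qquad
[B(f,h)]\le C\|f\|_\cE\|h\|_\cE.
\end{equation}

\medskip\noindent\textbf{Step 1. Existence.}
Consider the map
\[
\Gamma G(p)=S(p,0)g_0-\int_0^pS(p,q)B(G,G)(q)\,dq,
\]
which preserves radial symmetry. By Lemma \ref{lem:linear} and \eqref{bil2}, there
is $C_1=C_1(\tau_0)$ such that
\[
\|\Gamma G\|_\cE\le C_1\e+C_1\|G\|_\cE^2,\qquad
\|\Gamma G-\Gamma\tilde G\|_\cE
\le C_1\big(\|G\|_\cE+\|\tilde G\|_\cE\big)\|G-\tilde G\|_\cE.
\]
If $8C_1^2\e\le1$, then $\Gamma$ is a contraction of the closed ball of radius
$2C_1\e$ in $\cE$. Let $G$ be its fixed point. Writing $X=X(G(p))$, and similarly
for $D$ and $Y$, we have
\begin{equation}\label{bounds}
X\le C\e,\qquad D\le C\e p^{-1/2},\qquad Y\le C\e p^{-1/4},\qquad
X(B(G,G))\le C\e^2p^{-3/4}.
\end{equation}
The last bound is integrable in $p$. Hence the facts stated with \eqref{duhamel}
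apply to every $\angr^n\p_h^\alpha G$. They show that $G$ solves \eqref{Geq}, and
that $g$ is a global solution in the sense of Definition \ref{def}. The first bound
in \eqref{bounds} is \eqref{decay}.

\medskip\noindent\textbf{Step 2. The estimate \eqref{est}.}
Let $\mu(p)=(1-p)^{\frac12+\delta}$. By \eqref{dict}, the inequality to be proved is
\begin{equation}\label{goal}
\mu(p)X(p)+\int_0^p\mu\,\Big[\frac{X+D}{8(1-q)}
+\frac{C_0}{\tau^2}\Big(\frac X{(1-q)^{1/4}}+D\Big)Y\Big]dq\le\e.
\end{equation}
Multiply \eqref{energy} by $\mu$, integrate, and sum over $n$. Since $X_n\le D_n$,
all terms are nonnegative, and we obtain
\[
\mu(p)X(p)+\int_0^p\mu\,\Big[\frac{D-(\frac12-\delta)X}{1-q}+|\dot\tau|\,Y\Big]dq
\le\e+\int_0^p\mu\,X(B(G,G))\,dq<\infty.
\]
We have $D-\frac12X\ge\frac14(X+D)$ and $|\dot\tau|\ge\frac{\tau_0}{16}q^{-1/2}$.
So the bracket in the last integral on the left is at least
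\[
\frac{X+D}{8(1-q)}+cR,\qquad\text{where}\quad
R=\frac{X+D}{1-q}+q^{-1/2}Y,\quad c=\min\Big(\frac18,\frac{\tau_0}{16}\Big).
\]
On the other hand, \eqref{bil2}, \eqref{bounds} and
$(1-q)^{-1/4}\le1+\frac q{1-q}$ give
\[
X(B(G,G))\le C(DX+DY)\le C\e R,\qquad
\Big(\frac X{(1-q)^{1/4}}+D\Big)Y\le2DY+qY\frac X{1-q}\le C\e R.
\]
If $C(1+C_0)\e\le c$, the term $cR$ absorbs the source term and dominates the term
containing $C_0$ in \eqref{goal}. This proves \eqref{goal}.

\medskip\noindent\textbf{Step 3. Uniqueness.}
Let $\tilde G$ correspond to another solution in the stated class, and let $d(p)$
be $D(\tilde G(p))$ at radius $\tau_0/2$. Then $d$ is integrable. For
$\tau_0/8\le\rho\le\tau_0/4$, the quantity $X+Y$ at radius $\rho$ is bounded by
$CX$ at radius $\tau_0/2$. The difference $W=\tilde G-G$ solves the linear equation
with source $F=-B(\tilde G,W)-B(W,G)$. At these radii, \eqref{bil2} gives
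\[
X(F)\le C_2\,d\,\big(X(W)+Y(W)\big)+C_2\e\,D(W),\qquad C_2=C_2(\tau_0),
\]
and the right side is integrable. Suppose that $W(p_0)=0$. Take
$\rho(p)=\tau_0/4-C_2\int_{p_0}^pd$, which is at least $\tau_0/8$ on some interval
to the right of $p_0$. If $C_2\e\le1$, integrating and summing \eqref{energy} gives
\[
X(W(p))\le\int_{p_0}^p(1+C_2d)\,X(W)\,dq
\]
on that interval, so $W=0$ there by Gronwall's lemma. Since $W(0)=0$ and $W$ is
continuous with values in $K$, it follows that $W\equiv0$. \qed

\section{Estimate of the nonlinear term}\label{sec:nonlinear}

We first estimate in the normal variable and then in the tangential ones.

\begin{lemma}\label{lem:normal}
The bilinear maps
\[
b_1(f,h)=Q[(Pf)'(Ph)'],\qquad b_2(f,h)=Q[(Pf)''Ph]
\]
are bounded from $V\times H$ to $H$.
\end{lemma}

\begin{proof}
Write $\|\cdot\|=\|\cdot\|_H$. Let $\psi$ be smooth on $[0,\infty)$ and equal, for
large $\eta$, to a polynomial times $e^{-\eta^2/4}$. Integration by parts gives
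\begin{equation}\label{key}
\|\psi'\|^2=\Big\|\psi'+\frac\eta2\psi\Big\|^2+\frac12\|\psi\|^2,
\end{equation}
and the Cauchy--Schwarz inequality gives
$\sup|\psi|\le\int_0^\infty|\psi'|\,d\eta\le\pi^{1/4}\|\psi'\|$.

Let $f\in C_c^\infty(0,\infty)$; such functions are dense in $H$ and in $V$. We use
\eqref{key} three times.
\begin{itemize}
\item For $\psi=-\int_\eta^\infty f$, we have $\psi'+\frac\eta2\psi=Qf$. Hence
$\|Qf\|\le\|f\|$.
\item For $\psi=Pf\in V$, we have $\psi'+\frac\eta2\psi=f$. With \eqref{poincare},
this gives $\|Pf\|\le\|(Pf)'\|\le\sqrt2\,\|f\|$.
\item For $\psi=(Pf)'$, we have $\psi'+\frac\eta2\psi=f'-\frac12Pf$. With the
previous bound and \eqref{poincare}, this gives $\|(Pf)''\|\le C\|f'\|$.
\end{itemize}
Now bound $(Pf)'$ in $b_1$, and $Ph$ in $b_2$, in the supremum norm. For $i=1,2$
this gives
\[
\|b_i(f,h)\|\le C\|(Pf)''\|\,\|(Ph)'\|\le C\|f'\|\,\|h\|.\qedhere
\]
\end{proof}

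\begin{proof}[Proof of Proposition \ref{prop}]
Put
\[
Z_k(h)=\frac{\rho^k}{k!}\sum_{|\gamma|=k}
\|\angr^k\p_h^\gamma h\|_{L^\infty(\R^2;H)}.
\]
The embedding $H^2(\R^2;H)\subset L^\infty(\R^2;H)$ and the bound
$|\p_h^\beta\angr^k|\le C(k+1)^{|\beta|}\angr^k$ for $|\beta|\le2$ give
\begin{equation}\label{sobolev}
Z_k(h)\le C\rho^k\sum_{i=0}^2\frac{(k+1)^{2-i}}{k!}\sum_{|\gamma|=k+i}
\|\angr^{k+i}\p_h^\gamma h\|_K\le C\sum_{i=0}^2X_{k+i}(h),
\end{equation}
because $(k+1)^{2-i}/k!\le M_{k+i}$.

Let $b$ be $b_1$ or $b_2$. Leibniz's rule, the inequality
$\binom\alpha\beta\le\binom{|\alpha|}{|\beta|}$ and Lemma \ref{lem:normal} give
\[
X_n(b(f,h))\le C\sum_{j+k=n}\frac{(n+1)^4\rho^n}{j!\,k!}
\sum_{|\beta|=j,\ |\gamma|=k}
\Big\|\,\|\angr^j\p_h^\beta f'\|_H\,\|\angr^k\p_h^\gamma h\|_H\Big\|_{L^2(\R^2)}.
\]
In each product, take the factor with fewer derivatives in $L^\infty(\R^2)$. Since
$(n+1)^4\le16\max(j+1,k+1)^4$, we obtain from \eqref{sobolev}
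\begin{equation}\label{product}
X_n(b(f,h))\le C\sum_{j+k=n}\big(D_j(f)Z_k(h)+Z_j(f')X_k(h)\big)
\le C\sum_{n\le j+k\le n+2}D_j(f)X_k(h).
\end{equation}
Finally, $\p_h^\gamma\Lambda=(\Lambda+|\gamma|)\p_h^\gamma$ and
$M_k\le(k+1)M_{k+1}$, so
\[
X_k(\Lambda h)\le kX_k(h)+2\rho^{-1}(k+1)X_{k+1}(h).
\]
Since $B(f,h)=b_1(f,(\Lambda+1)h)-b_2(f,(\Lambda+2)h)$, this bound and
\eqref{product} prove \eqref{bil}.
\end{proof}

The proof of Theorem \ref{main} is complete.

\section{Relation to the Prandtl system}\label{sec:back}

This section is not used in the proof above. In \cite{PX}, the relations
\eqref{closure} are derived under the assumption that $w\to0$ as $z\to+\infty$,
which forces $\int_0^\infty u\,dz=0$ at all times. This is not one of the boundary
conditions in \eqref{axi}. A rapidly decaying solution of \eqref{axi} that does
have zero mean at all times gives a solution of \eqref{geq}--\eqref{closure}.
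The converse, asserted in \cite[Remark 2.4]{PX}, fails in general. To see this we
restrict the equation to the axis, in the manner of E and Engquist \cite{EE}.

\begin{proposition}
Let $0<\tau_0<1/8$ and $g_0=\kappa\angr^{-2}ze^{-z^2/4}$ with $\kappa>0$ small.
Then Theorem \ref{main} applies, but the pair $(u,w)$ defined by \eqref{closure} is
not a global solution of \eqref{axi}.
\end{proposition}

\begin{proof}
Cauchy's estimate on the polydisc of radius $\angr/8$ about $(x,y)$ gives
$|\p_h^\alpha\angr^{-2}|\le2\cdot8^nn!\,\angr^{-n-2}$ for $|\alpha|=n$. Hence
$\|g_0\|_{\cX_{\tau_0}}\le C\kappa$.

Suppose that \eqref{axi} holds. Its terms are smooth in $(x,y)$, so we may set
$r=0$. There $w=-2\phi$ and $\p_tu-\p_z^2u=-u^2+2\phi\,\p_zu$. Let
$m(t)=\int_0^\infty zu(t,0,z)\,dz$. Testing with $z$, and using $u=\phi=0$ at
$z=0$ and the Gaussian decay, we find
\[
\frac{dm}{dt}=-3\int_0^\infty zu^2\,dz-2\int_0^\infty\phi\,\p_z\phi\,dz
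=-3\int_0^\infty zu^2\,dz\le0.
\]
At $t=0$ and $r=0$ we have $\phi=\frac\kappa2z^2e^{-z^2/4}$, so
$m(0)=-\int_0^\infty\phi\,dz<0$. Thus $m(t)\le m(0)<0$ for all $t$.

However, $m(t)=\angt^{-1}\int_0^\infty\eta\,(PG)'|_{r=0}\,d\eta$. The bound
$\|(Pf)'\|_H\le\sqrt2\|f\|_H$, together with \eqref{sobolev} and \eqref{dict}, gives
$|m(t)|\le C\angt^{3/4}\|g(t)\|_{\cX_{\tau(t)}}$. This tends to zero by
\eqref{est}, a contradiction.
\end{proof}

Of the bounds on $g$, only the decay rate $\angt^{-5/4+\delta}$ was used. The
obstruction is therefore independent of how the theorem is proved.

\end{document}
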